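\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{titlesec}
\titleformat{\subsubsection}[runin]{\normalfont\bfseries}{\thesubsubsection}{1em}{}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\SE}{\operatorname{SE}}
\newcommand{\SO}{\operatorname{SO}}
\newcommand{\Sp}{\operatorname{Span}}
\newcommand{\tr}{\operatorname{Tr}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\se}{\mathfrak{se}}
\newcommand{\kk}{\mathfrak{k}}
\newcommand{\hh}{\mathfrak{h}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title{\textsc{Controlling a Rigid Formation Using a Single Link}}
\author{Claude}
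\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that one agent, adjusting its interaction with one neighbor, can control an entire rigid formation in $\R^k$, $k\ge 2$. Chen, Belabbas and Ba\c sar proved that $k+1$ agents forming a clique, with $k(k+1)$ inputs, can bring a formation approximately to any position and orientation. We prove that for every infinitesimally rigid target shape, every edge, and almost every choice of stabilizing gains, a single arbitrarily small input on that edge joins any two configurations of nearly the target shape, exactly and in finite time. We also prove that for every choice of exponentially stabilizing interaction laws, one agent with $k-1$ inputs can make the formation converge exactly to any position and orientation. The number $k-1$ is optimal for one agent, and for $k=2,3$ it is optimal for any placement of the inputs.
\end{abstract}

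\section{Introduction}
In distance-based formation control, each agent observes its neighbors and moves so as to keep prescribed distances from them; see~\cite{krick,oh}. Such laws determine the shape of the formation. They leave free its position and orientation, which together we call its \emph{pose}. Mou et al.~\cite{mou} found that a disagreement between neighbors about their target distance typically sets the formation in rigid motion. Chen, Belabbas and Ba\c sar~\cite{cbb} used this effect for steering: if $k+1$ agents form a nondegenerate simplex in $\R^k$ and control their $k(k+1)$ mutual interactions, then they can bring the formation arbitrarily close to any pose. In this paper we show that one interaction is typically enough, that no simplex is needed, and that the goal can be reached exactly.

To describe the results, let $G=(V,E)$ be an undirected graph with $V=\{1,\dots,n\}$, and let $\mathcal N_i$ be the set of neighbors of $i$. The nominal dynamics of the agents $x_1,\dots,x_n\in\R^k$ is
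\begin{equation}\label{eq:nominal}
\dot x_i=\sum_{j\in\mathcal N_i}f_{ij}(\|x_j-x_i\|)(x_j-x_i),
\end{equation}
with continuously differentiable interaction laws $f_{ij}=f_{ji}$. We write it as $\dot p=f(p)$. It is the gradient descent of
\[
\Phi(p)=\sum_{(i,j)\in E}\int_1^{\|x_j-x_i\|}xf_{ij}(x)\,dx,
\]
which is invariant under rigid motions. A \emph{link} $i\to j$ is an edge with a chosen orientation. Controlling the link means adding $u_{ij}(t)(x_j-x_i)$ to the velocity of agent $i$. If $f_{ij}(x)=x-\overline d_{ij}$, for instance, agent $i$ replaces its own target length by $\overline d_{ij}-u_{ij}(t)$, and nothing else changes.

Theorem~\ref{thm:one} states that one link controls the pose and, locally, the shape of an infinitesimally rigid formation, unless the gains lie on an algebraic hypersurface. The shape need not be generic. Theorem~\ref{thm:all} excludes no gains. Under the hypotheses of~\cite{cbb}, it replaces $k+1$ agents by one, $k(k+1)$ inputs by $k-1$, and approximation by convergence to the goal. The inputs in both theorems vary with time, while those of~\cite{cbb} are constant; we return to constant inputs in Remark~\ref{rmk:constant}.

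The theorem of~\cite{cbb}, whose proof uses $k(k+1)/2$ independent parameters, is the closest earlier result that we know. Garcia de Marina, Jayawardhana and Cao~\cite{marina} produce prescribed steady motions with a pair of mismatches on each edge. Sun et al.~\cite{sun} stabilize the orientation when two agents in the plane, or three in space, know a global frame. The recent scheme~\cite{choo} regulates the planar pose with one position anchor, but every agent runs an added controller. For a single actuated agent, Goldgraber Casspi and Zelazo~\cite{hidden} showed that the linearized system is never controllable, since the rotations about that agent are hidden. Our results are therefore nonlinear in an essential way.

The idea of the proof is the following. A constant input of size $\delta$ moves the formation along a one-parameter subgroup of $\SE(k)$, at a speed of order $\delta$. An oscillating input also makes the shape vibrate. The product of the two oscillations has a mean of order $\delta^2$, whose direction depends on the frequency. We compute this direction and show that the motions so obtained generate $\se(k)$. Averaging on Lie groups is a classical tool~\cite{leonard}, and the use of passive elasticity in place of an actuator is familiar from models of swimmers~\cite{montino}. The main work here is to verify the Lie algebra condition for an arbitrary rigid framework.

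Section~\ref{sec:main} gives the definitions and the two theorems. Section~\ref{sec:small} studies small inputs and derives a controllability criterion. Section~\ref{sec:proofs} proves the theorems, and Section~\ref{sec:sharp} examines their sharpness. Four propositions are proved in the Appendix.

\section{Exact Controllability of Rigid Motions}\label{sec:main}

\subsection{Preliminaries}

\subsubsection{Configurations and orbits.}
Throughout, $k\ge2$ and $P=\R^{kn}$. We call $y_l\in\R^k$ the $l$-th \emph{slot} of $y=(y_1,\dots,y_n)\in P$. A $k\times k$ matrix $M$ acts slotwise: $My=(My_1,\dots,My_n)$. Elements $\alpha=(\theta,z)$ of $\SE(k)$ and $\zeta=(M,m)$ of $\se(k)=\so(k)\times\R^k$ act by
\[
(\alpha\cdot p)_l=\theta x_l+z,\qquad (\zeta\cdot p)_l=Mx_l+m .
\]
We identify them with $(k+1)\times(k+1)$ matrices in the usual way, and call $M$ and $m$ the \textbf{rotational} and \textbf{translational parts} of $\zeta$. The invariance of $\Phi$ gives
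\begin{equation}\label{eq:noether}
\ip{\zeta\cdot p}{f(p)}=0\qquad\text{for all }\zeta\in\se(k),\ p\in P.
\end{equation}

We fix a target configuration $q=(a_1,\dots,a_n)$ of \textbf{full rank}, meaning that the $a_l$ affinely span $\R^k$. We place the origin at its centroid, so that $\sum_l a_l=0$, and we put $\overline d_{ij}=\|a_j-a_i\|$. The orbit $O_q=\SE(k)\cdot q$ is a closed submanifold of $P$, and $\zeta\mapsto\zeta\cdot q$ is an isomorphism from $\se(k)$ onto $T_qO_q$. Let $N$ be the orthogonal complement of $T_qO_q$. If $f(q)=0$, then $O_q$ is a \textbf{critical orbit}, and the Hessian $H$ of $\Phi$ at $q$ vanishes on $T_qO_q$. The critical orbit is \textbf{exponentially stable} if $H$ is positive definite on $N$.

\subsubsection{Rigidity and gains.}
For an edge $\mu=(i,j)$, let $r_\mu\in N$ have $a_i-a_j$ in slot $i$, $a_j-a_i$ in slot $j$, and zeros elsewhere. We say that $(G,q)$ is \textbf{infinitesimally rigid} if the $r_\mu$ are nonzero and span $N$. In that case the \textbf{gain} of $\mu$ is $\kappa_\mu=f_{ij}'(\overline d_{ij})/\overline d_{ij}$. Differentiating~\eqref{eq:nominal} gives
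\begin{equation}\label{eq:hessian}
H=H_\circ+R(\kappa),\qquad R(\kappa):=\sum_{\mu\in E}\kappa_\mu r_\mu r_\mu^\top ,
\end{equation}
where $H_\circ$ is a linear function of the values $f_{ij}(\overline d_{ij})$. In the standard designs these values are zero and the gains are positive, and $O_q$ is then exponentially stable.

\begin{lemma}\label{lem:basic}
Let $(G,q)$ be infinitesimally rigid.
\begin{enumerate}
\item For each $i$, the vectors $a_j-a_i$, $j\in\mathcal N_i$, span $\R^k$.
\item If the $r_\mu$, $\mu\in E'\subset E$, are linearly independent, then there is a $\kappa$, positive on $E'$ and zero elsewhere, such that $R(\kappa)$ has $|E'|$ distinct positive eigenvalues.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $z$ be orthogonal to the vectors in item~1. The vector with $z$ in slot $i$ and zeros elsewhere is orthogonal to $N$, so it equals $(M,m)\cdot q$ for some $(M,m)$. The map $x\mapsto Mx+m$ vanishes at all $a_l$ with $l\ne i$, hence on a hyperplane. A skew-symmetric matrix of rank at most one is zero. Thus $M=0$, $m=0$ and $z=0$.

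For item~2, add the edges one at a time. A sufficiently small new gain keeps the earlier positive eigenvalues distinct and creates one more, smaller than all of them.
\end{proof}

\subsubsection{The rigid motion produced by a force.}
Let $S=\sum_l a_la_l^\top$, which is positive definite. The operator $\I(\Omega)=\Omega S+S\Omega$ on $\so(k)$ is self-adjoint and positive definite for the trace inner product. For $\zeta=(M,m)$ and $\xi=(\Omega,v)$ we have the inner product
\[
\ip{\zeta}{\xi}_q:=\ip{\zeta\cdot q}{\xi\cdot q}=\tfrac12\tr\big(M^\top\I(\Omega)\big)+n\ip mv .
\]
For $x,z\in\R^k$, put $z\wedge x=zx^\top-xz^\top$ and $\Theta(x,z)=\I^{-1}(z\wedge x)$. Then
\begin{equation}\label{eq:force}
\big\langle\zeta,(\Theta(x,z),z/n)\big\rangle_q=\ip{Mx+m}{z}.
\end{equation}
One may think of $\Theta(x,z)$ as the angular velocity caused by a force $z$ applied at $x$.

\subsection{Formation system with controlled links}
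For a link $e=i\to j$, let $g_e:P\to P$ be the linear map for which $g_e(p)$ has $x_j-x_i$ in slot $i$ and zeros elsewhere. Given a set $C$ of links, we consider
\begin{equation}\label{eq:control}
\dot p=f(p)+\sum_{e\in C}u_e(t)\,g_e(p),
\end{equation}
with piecewise continuous scalar inputs $u_e$. This is the model of~\cite{cbb} when $C$ consists of all links of a \textbf{full-rank clique}, that is, of $k+1$ pairwise adjacent agents with affinely independent positions. For $e=i\to j$ we set
\[
d_e=a_j-a_i,\quad b_e=g_e(q),\quad \Omega_e=\Theta(a_i,d_e),\quad \xi_e=(\Omega_e,d_e/n),\quad \nu_e=b_e-\xi_e\cdot q .
\]
By~\eqref{eq:force}, $\xi_e\cdot q$ is the orthogonal projection of $b_e$ onto $T_qO_q$, so $\nu_e\in N$.

\begin{definition}
An \textbf{$\epsilon$-trajectory} is a solution of~\eqref{eq:control} along which $\|u(t)\|<\epsilon$ and $\operatorname{dist}(p(t),O_q)<\epsilon$.
\begin{enumerate}
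\item The system is \textbf{exactly steerable over $O_q$} if, for all $\epsilon>0$ and $q_0,q_1\in O_q$, some $\epsilon$-trajectory starts at $q_0$, has zero input after a finite time, and converges to $q_1$.
\item It is \textbf{finite-time controllable near $O_q$} if, for every $\epsilon>0$, there is an $\epsilon'>0$ such that any two configurations within distance $\epsilon'$ of $O_q$ are joined by an $\epsilon$-trajectory in finite time.
\end{enumerate}
\end{definition}

For a critical orbit, the second property implies the first. The first implies the \emph{$\epsilon$-controllability} of~\cite{cbb}, which asks for a trajectory that stays within $\epsilon$ of $O_q$ and ends within $\epsilon$ of $q_1$. Our main result is the following.

\begin{theorem}\label{thm:one}
Let $(G,q)$ be infinitesimally rigid and let $i\to j$ be any link. If $k\ge4$, assume that $a_i$ is not the centroid of $q$. Fix the values of the interaction laws at the target lengths so that $f(q)=0$; for example, let them all be zero. Then there is a nonzero polynomial $\Delta$ on $\R^E$ with the following property. For all $C^1$ laws with these values such that $O_q$ is exponentially stable and $\Delta(\kappa)\ne0$, system~\eqref{eq:control} with the single link $i\to j$ is finite-time controllable near $O_q$.
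\end{theorem}

At most one end of an edge is at the centroid. Hence, in every dimension, the theorem applies to every edge in at least one of its two orientations. Our second result has no exceptional gains and does not require infinitesimal rigidity.

\begin{theorem}\label{thm:all}
Let $O_q$ be an exponentially stable critical orbit. If the matrices $\Omega_e$, $e\in C$, generate the Lie algebra $\so(k)$, then system~\eqref{eq:control} is exactly steerable over $O_q$. This is the case whenever
\[
C=\{i\to j_1,\dots,i\to j_{k-1}\}
\]
and the points $a_i,a_{j_1},\dots,a_{j_{k-1}}$, together with the centroid, are affinely independent.
\end{theorem}

Every full-rank clique contains such a set $C$: the facet hyperplanes of a simplex have no common point, so one of them misses the centroid. In an infinitesimally rigid framework, Lemma~\ref{lem:basic} provides such a set at every agent that is not at the centroid. In the plane, the condition says only that the line through the controlled link misses the centroid.

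\section{Small Inputs and Averaged Motions}\label{sec:small}
In this section $O_q$ is an exponentially stable critical orbit.

\subsection{Pose and shape}
We write $p=\alpha\cdot(q+s)$, with pose $\alpha\in\SE(k)$ and shape error $s\in N$. By taking a nearest point of $O_q$, any $p$ can be so written with $\|s\|=\operatorname{dist}(p,O_q)$. For small $s$, the linear map $(\xi,w)\mapsto\xi\cdot(q+s)+w$ from $\se(k)\times N$ to $P$ is invertible. We can therefore define $\Xi(s,u)\in\se(k)$ and $F(s,u)\in N$ by
\begin{equation}\label{eq:split}
\Xi(s,u)\cdot(q+s)+F(s,u)=f(q+s)+\sum_e u_eg_e(q+s).
\end{equation}
These maps are $C^1$ and are affine in $u$. Since $f$ and the $g_e$ are equivariant, every solution of
\begin{equation}\label{eq:reduced}
\dot\alpha=\alpha\,\Xi(s,u),\qquad \dot s=F(s,u)
\end{equation}
gives a solution $p=\alpha\cdot(q+s)$ of~\eqref{eq:control}. Although $f$ is only $C^1$, identity~\eqref{eq:noether} gives $\Xi$ an expansion to second order.

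\begin{lemma}\label{lem:expand}
As $(s,u)\to0$,
\begin{align*}
F(s,u)&=-Hs+\textstyle\sum_e u_e\nu_e+o(\|s\|+\|u\|),\\
\Xi(s,u)&=\textstyle\sum_e u_e\xi_e+Q(s,u)+o(\|s\|^2+\|u\|^2),
\end{align*}
where the quadratic map $Q$ is defined by requiring, for all $\zeta=(M,m)$,
\begin{equation}\label{eq:Q}
\ip{\zeta}{Q(s,u)}_q=\sum_e u_e\ip{\zeta\cdot q}{g_e(s)-\Omega_es}+\ip{Ms}{Hs}.
\end{equation}
\end{lemma}

\begin{proof}
We have $f(q+s)=-Hs+o(\|s\|)$ with $Hs\in N$, so~\eqref{eq:split} gives the first-order terms of both maps. In particular, the rotational part of $\Xi$ is $\Omega=\sum_eu_e\Omega_e+o(\|s\|+\|u\|)$. By~\eqref{eq:noether}, $\ip{\zeta\cdot q}{f(q+s)}=-\ip{Ms}{f(q+s)}$. Pairing~\eqref{eq:split} with $\zeta\cdot q$ therefore yields
\[
\ip\zeta\Xi_q=\sum_eu_e\ip{\zeta\cdot q}{b_e+g_e(s)}-\ip{\zeta\cdot q}{\Omega s}-\ip{Ms}{f(q+s)}.
\]
Now insert the first-order expansions of $\Omega$ and $f$.
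\end{proof}

Since $H$ is positive definite on $N$, there are $\gamma,K>0$ such that, for small $s$,
\[
\ip{s}{F(s,u)}\le-\gamma\|s\|\big(\|s\|-\tfrac K2\|u\|\big).
\]
Hence, for all small $\delta>0$,
\begin{equation}\label{eq:ball}
\|s(0)\|\le K\delta\ \text{ and }\ \sup_t\|u(t)\|\le\delta\quad\Longrightarrow\quad\sup_t\|s(t)\|\le K\delta .
\end{equation}
If $u=0$, then $s(t)$ and $\Xi(s(t),0)$ are $O(\|s(0)\|e^{-\gamma t})$. In that case $\alpha(t)$ converges to $\alpha(0)\Psi(s(0))$, where $\Psi$ is continuous and $\Psi(0)=I$.

\subsection{Averaging}
For a link $e$ and a frequency $\omega>0$, let
\[
A=A_e(\omega):=H(H^2+\omega^2I)^{-1}b_e\in N,
\]
and define $\eta_e(\omega)\in\se(k)$ by requiring, for all $\zeta=(M,m)$,
\begin{equation}\label{eq:eta}
2\ip{\zeta}{\eta_e(\omega)}_q=\ip{\zeta\cdot q}{g_e(A)}+\ip{MA}{2HA-b_e}.
\end{equation}
We collect the available directions of motion in the set
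\[
\X=\Big\{\sum_{e\in C}c_e\xi_e\ \Big|\ \|c\|\le1\Big\}\cup\{\eta_e(\omega)\mid e\in C,\ \omega>0\}.
\]
For $X\in\X$, $\tau\ge0$ and $\delta>0$, the \textbf{maneuver} $(X,\tau,\delta)$ is the following input. If $X=\sum c_e\xi_e$, it is $u=\delta c$ on $[0,\tau/\delta]$. If $X=\eta_e(\omega)$, it is $u_e=\delta\cos\omega t$ on $[0,\tau/\delta^2]$, with the other inputs zero. We fix one such representation of each $X$.

\begin{proposition}\label{pro:average}
Apply the maneuver $(X,\tau,\delta)$ to~\eqref{eq:reduced} from $(\alpha_0,s_0)$, where $\|s_0\|\le K\delta$, and let $\alpha_1$ be the final pose. Then $\alpha_0^{-1}\alpha_1\to\exp(\tau X)$ as $\delta\to0$, uniformly in $(\alpha_0,s_0)$ and for $\tau$ in bounded sets.
\end{proposition}

The proof is given in Appendix~A. That the velocity under a constant input is, to first order, a projection onto $T_qO_q$ was established in~\cite{cbb}.

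\subsection{A criterion for exact controllability}
We cannot in general run the motions $\eta_e(\omega)$ backwards. On $\SE(k)$ this does no harm, by a theorem of Bonnard, Jurdjevic, Kupka and Sallet~\cite{bjks}. We need it in the following form, for which Appendix~B includes a short proof.

\begin{proposition}\label{pro:semigroup}
Suppose that $\X$ generates $\se(k)$. For every $\overline\alpha\in\SE(k)$ there are $X_1,\dots,X_r\in\X$ and $\overline\tau\in(0,\infty)^r$ such that the map $\Pi(\tau)=\exp(\tau_1X_1)\cdots\exp(\tau_rX_r)$ is a submersion at $\overline\tau$ and $\Pi(\overline\tau)=\overline\alpha$.
\end{proposition}

A fixed point argument, of the kind used by Sussmann~\cite{sussmann}, now removes the averaging error.

\begin{proposition}\label{pro:criterion}
If $\X$ generates $\se(k)$, then system~\eqref{eq:control} is exactly steerable over $O_q$. If in addition the vectors $H^l\nu_e$, for $l\ge0$ and $e\in C$, span $N$, then it is finite-time controllable near $O_q$.
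\end{proposition}

\begin{proof}
By equivariance we may start at $q$ and aim at $\overline\alpha\cdot q$. Take $\Pi$ and $\overline\tau$ from Proposition~\ref{pro:semigroup}. For $\tau$ near $\overline\tau$, apply the maneuvers $(X_1,\tau_1,\delta),\dots,(X_r,\tau_r,\delta)$ in succession, and let $(\alpha,s)$ be the state reached. Then set the input to zero. By~\eqref{eq:ball}, this is an $\epsilon$-trajectory for small $\delta$. It converges to $\Pi_\delta(\tau)\cdot q$, where $\Pi_\delta(\tau):=\alpha\Psi(s)$. The map $\Pi_\delta$ is continuous. By Proposition~\ref{pro:average}, it tends to $\Pi$ uniformly near $\overline\tau$ as $\delta\to0$.

Use coordinates on $\SE(k)$ centered at $\overline\alpha$. On a small closed ball about $0$, the submersion $\Pi$ has a continuous right inverse $y\mapsto\tau(y)$. For small $\delta$, the map $y\mapsto y-\Pi_\delta(\tau(y))$ sends the ball into itself. By Brouwer's theorem it has a fixed point, and there $\Pi_\delta(\tau(y))=\overline\alpha$. This proves the first assertion.

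Under the additional hypothesis, the linear system $\dot s=-Hs+\sum u_e\nu_e$ on $N$ satisfies Kalman's rank condition. Choose a space of continuous inputs on $[0,1]$ that its endpoint map, from $s(0)=0$, sends isomorphically onto $N$. For small $s_0$ and $s_1$, the implicit function theorem gives an input $U(s_0,s_1)$ in this space that steers $\dot s=F(s,u)$ from $s_0$ to $s_1$ in unit time. This input multiplies the pose on the right by some $\Psi_1(s_0,s_1)$. Both $U$ and $\Psi_1$ are continuous, with $U(0,0)=0$ and $\Psi_1(0,0)=I$.

Repeat the first argument with $U(s,0)$ in place of the final zero input, and with $\Psi_1(s,0)$ in place of $\Psi(s)$. It shows that any two points of $O_q$ are joined by an $\epsilon$-trajectory in finite time. Finally, let $p_l=\alpha_l\cdot(q+s_l)$, $l=0,1$, with $s_0$ and $s_1$ small enough. The input $U(s_0,0)$ takes $p_0$ to a point of $O_q$, and $U(0,s_1)$ takes $\alpha_1\Psi_1(0,s_1)^{-1}\cdot q$ to $p_1$, both along $\epsilon$-trajectories. Joining these two points of $O_q$ finishes the proof.
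\end{proof}

\section{Analysis and Proofs of Theorems~\ref{thm:one} and~\ref{thm:all}}\label{sec:proofs}

\subsection{On the generation of $\se(k)$}
Let $\hh$ be the Lie algebra generated by $\X$, and let $\kk\subset\so(k)$ be the Lie algebra of rotational parts of its elements. We first show that only the rotations have to be checked, whatever the Hessian may be.

\begin{proposition}\label{pro:translations}
If $\kk=\so(k)$, then $\hh=\se(k)$.
\end{proposition}

\begin{proof}
The space $\{v\mid(0,v)\in\hh\}$ is invariant under $\kk$, so it is $\R^k$ or $\{0\}$. In the first case we are done. In the second, $\hh$ is the graph of a linear map $\varphi:\so(k)\to\R^k$ satisfying
\[
\varphi([\Omega,\Omega'])=\Omega\varphi(\Omega')-\Omega'\varphi(\Omega).
\]
Every such map has the form $\varphi(\Omega)=\Omega c$ with $c\in\R^k$. For $k\ge3$ this is Whitehead's first lemma~\cite[Ch.~III]{jacobson}, since $\so(k)$ is semisimple. For $k=2$ it holds because $\so(2)$ is spanned by an invertible matrix. In particular, the translational part of every element of $\hh$ is orthogonal to $c$.

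Since $\X\ne\{0\}$, some $e=i\to j$ in $C$ has $d_e\ne0$. Taking $M=0$ in~\eqref{eq:eta} shows that the translational part of $\eta_e(\omega)$ is $(A_j-A_i)/(2n)$. Thus $\ip c{A_j-A_i}=0$ for every $\omega>0$. Now $\int_0^\infty\lambda(\lambda^2+\omega^2)^{-1}d\omega=\pi/2$ for every $\lambda>0$, so
\[
\int_0^\infty A_e(\omega)\,d\omega=\frac\pi2\,\nu_e .
\]
Hence $c$ is orthogonal to $(\nu_e)_j-(\nu_e)_i=-d_e-\Omega_ed_e$. On the other hand, $\xi_e\in\hh$ gives $\Omega_ec=d_e/n$. Therefore $\ip c{d_e}=0$ and
\[
\ip{c}{-d_e-\Omega_ed_e}=\ip{\Omega_ec}{d_e}=\|d_e\|^2/n\ne0,
\]
a contradiction.
\end{proof}

The next two results are proved in Appendices~C and~D. The first says that the forces applied at one point, other than the centroid, generate all rotations.

\begin{proposition}\label{pro:star}
If $x\ne0$, then the matrices $\Theta(x,z)$, $z\in\R^k$, generate $\so(k)$.
\end{proposition}

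The second concerns the shape. It is a statement of structural controllability for a linearly parametrized system, a notion studied by Corfmat and Morse~\cite{corfmat}. We call $\nu\in N$ \textbf{cyclic} for $H$ if $\nu,H\nu,\dots,H^{\dim N-1}\nu$ is a basis of $N$.

\begin{proposition}\label{pro:cyclic}
Let $(G,q)$ be infinitesimally rigid and let $e$ be any link. Then $\nu_e$ is cyclic for $R(\kappa)$ for all $\kappa$ outside the zero set of a nonzero polynomial.
\end{proposition}

\subsection{Proof of Theorem~\ref{thm:all}}
Since $\Omega_e\in\kk$ for $e\in C$, the first assertion follows from Propositions~\ref{pro:translations} and~\ref{pro:criterion}. In the situation of the second assertion, $a_i$ and the $d_e$, $e\in C$, form a basis of $\R^k$. Since $\Theta(a_i,a_i)=0$, the matrices $\Omega_e$ span $\{\Theta(a_i,z)\mid z\in\R^k\}$. By Proposition~\ref{pro:star}, they generate $\so(k)$. \qed

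\begin{remark}\label{rmk:constant}
If the $\xi_e$, $e\in C$, span $\se(k)$, then constant inputs give $\epsilon$-controllability. Indeed, the exponential map of $\SE(k)$ is onto, so one maneuver suffices by Proposition~\ref{pro:average} and~\eqref{eq:ball}. The links of a full-rank clique have this spanning property, and so do the links of any infinitesimally rigid framework. For if $(M,m)$ is orthogonal to all these $\xi_e$, then by~\eqref{eq:force} the map $x\mapsto Mx+m$ vanishes at $k+1$ affinely independent points. Thus the constant-input statement of~\cite{cbb} holds in both cases with $k(k+1)/2$ suitably chosen links.
\end{remark}

\subsection{Proof of Theorem~\ref{thm:one}}
We drop the subscript $e=i\to j$. Call a symmetric matrix $H$ \emph{admissible} if it vanishes on $T_qO_q$ and is positive definite on $N$. The set $\X$ depends on the interaction laws only through $H$. Call an admissible $H$ \emph{good} if $\kk=\so(k)$ and $\nu$ is cyclic for $H$. By Propositions~\ref{pro:translations} and~\ref{pro:criterion}, a system with a good Hessian is finite-time controllable near $O_q$.

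\medskip\noindent\emph{Step 1: one good gain vector is enough.}
Let $H^*$ be good. Choose iterated brackets of the rotational parts of $\xi$ and of finitely many $\eta(\omega)$ that form a basis of $\so(k)$ when $H=H^*$. Let $D(H)$ be the product of their determinant with the determinant of $\nu,H\nu,\dots,H^{\dim N-1}\nu$. By~\eqref{eq:eta}, $D$ is rational in $H$, with a denominator made of the nonvanishing factors $\det(H^2+\omega^2I)$. Moreover, $D(H^*)\ne0$, and every admissible $H$ with $D(H)\ne0$ is good. So the good matrices form an open subset of the admissible ones. If $H^*$ has the form $H_\circ+R(\kappa^*)$, then the numerator of $D(H_\circ+R(\kappa))$ is the required polynomial $\Delta$.

Replacing $(H,\omega)$ by $(tH,t\omega)$, with $t>0$, divides $\eta$ by $t$. Positive multiples of good matrices are therefore good. The matrix $H_\circ$ is symmetric and vanishes on $T_qO_q$. Hence, if $R(\kappa)$ is good, then so is
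\[
H_\circ+R(t\kappa)=t\big(R(\kappa)+H_\circ/t\big)
\]
for large $t$. It remains to find one $\kappa$ for which $R(\kappa)$ is good.

\medskip\noindent\emph{Step 2: each excited mode gives an element of $\hh$.}
Let $H$ be positive semidefinite, and let $\lambda>0$ be a simple eigenvalue with unit eigenvector $y$. Define $\rho(H,y)\in\se(k)$ by
\begin{equation}\label{eq:rho}
\ip{\zeta}{\rho(H,y)}_q=\ip{\zeta\cdot q}{g(y)}+\ip{My}{2H(H+\lambda I)^{-1}b-b}.
\end{equation}
We claim that $\rho(H,y)\in\hh$ if $H$ is admissible and $\beta:=\ip yb\ne0$. The map $\eta$ is a rational function of $\sigma=\omega^2$, and it takes values in $\hh$ for $\sigma>0$. Its residues therefore lie in $\hh$. Write
\[
A=\frac{\lambda\beta}{\sigma+\lambda^2}\,y+A',
\]
where $A'\perp y$ is regular at $\sigma=-\lambda^2$. At that point,
\[
(H-\lambda I)A'=H(H+\lambda I)^{-1}(b-\beta y).
\]
Since $\ip{My}y=0$, the right side of~\eqref{eq:eta} has no double pole there. Its residue is $\lambda\beta$ times
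\[
\ip{\zeta\cdot q}{g(y)}+\ip{My}{2(H-\lambda I)A'-b}=\ip\zeta{\rho(H,y)}_q .
\]
This proves the claim.

\medskip\noindent\emph{Step 3: gains supported on $k-1$ edges.}
Let $o=j$ if $a_i\ne0$, and let $o=i$ otherwise. By Lemma~\ref{lem:basic}, there are $k-1$ edges at $o$ whose directions span a complement $W$ of $\R d$ in $\R^k$. The edge $(i,j)$ is not among them. Let $N^0$ be the span of their vectors $r_\mu$. The map $y\mapsto y_o$ is an isomorphism from $N^0$ onto $W$.

By the same lemma, there is a $\kappa^0\ge0$, supported on these edges, such that $H^0=R(\kappa^0)$ has $k-1$ simple positive eigenvalues. The corresponding unit eigenvectors $y^1,\dots,y^{k-1}$ form a basis of $N^0$. We claim that the rotational parts of
\begin{equation}\label{eq:family}
\xi,\ \rho(H^0,y^1),\ \dots,\ \rho(H^0,y^{k-1})
\end{equation}
generate $\so(k)$.

Suppose first that $a_i\ne0$. Every $y\in N^0$ has $y_i=0$, while $b$ is supported in slot $i$. Hence $H^0b=0$, and the last term of~\eqref{eq:rho} vanishes. The first term is $\ip{Ma_i+m}{y_j}$. By~\eqref{eq:force}, the rotational parts of~\eqref{eq:family} are the matrices $\Theta(a_i,z)$, with $z$ running over the basis $d,y^1_j,\dots,y^{k-1}_j$ of $\R^k$. The claim follows from Proposition~\ref{pro:star}.

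Suppose now that $a_i=0$, so that $k\le3$. For $m=0$ the first term of~\eqref{eq:rho} vanishes. If $y,y'\in N^0$, then $y_l$ and $y'_l$ are parallel for each $l\ne i$, so $\ip{My}{y'}=\ip{My_i}{y'_i}$. Since the range of $H^0$ is $N^0$, the rotational part of $\rho(H^0,y^l)$ is
\[
\I^{-1}\big((w^l-d)\wedge y^l_i\big)\qquad\text{for some }w^l\in W .
\]
The $y_i^l$ form a basis of $W$, and $d\notin W$. So the $k-1$ matrices $(w^l-d)\wedge y^l_i$ are linearly independent, even modulo $W\wedge W$. For $k=2,3$, any $k-1$ independent elements generate $\so(k)$. The claim follows in this case too.

\medskip\noindent\emph{Step 4: perturbation.}
By Proposition~\ref{pro:cyclic}, there are strictly positive $\kappa$, arbitrarily close to $\kappa^0$, such that $\nu$ is cyclic for the admissible matrix $H=R(\kappa)$. Simple eigenvalues and their eigenvectors vary continuously. Thus $H$ has unit eigenvectors $\widetilde y^{\,l}$ near the $y^l$, with simple positive eigenvalues, and $\rho(H,\widetilde y^{\,l})$ is near $\rho(H^0,y^l)$. Cyclicity gives $\ip{\widetilde y^{\,l}}b=\ip{\widetilde y^{\,l}}\nu\ne0$, so $\rho(H,\widetilde y^{\,l})\in\hh$ by Step~2. Generating $\so(k)$ is an open condition on a finite family of matrices. By Step~3, $H$ is therefore good once $\kappa$ is close enough to $\kappa^0$. \qed

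\section{On the sharpness of the results}\label{sec:sharp}
We first consider the number of links. Symmetry is a well-known obstruction to the controllability of networks~\cite{rahmani}, and it gives a lower bound here.

\begin{proposition}\label{pro:lower}
Let $G$ be complete on $k+1$ vertices, let $q$ be a regular simplex with unit edges, and let every law be $f_{ij}(x)=x^2-1$. If system~\eqref{eq:control} is $\epsilon$-controllable over $O_q$, then the links in $C$ touch at least $k$ agents. Hence $|C|\ge\lceil k/2\rceil$, and $|C|\ge k-1$ if all links start at one agent.
\end{proposition}

\begin{proof}
Otherwise two agents $l$ and $l'$ are untouched. Reflect all positions in the hyperplane bisecting $a_l$ and $a_{l'}$, and exchange the labels $l$ and $l'$. This operation fixes $q$, and it maps solutions of~\eqref{eq:control} to solutions with the same input. By uniqueness, it fixes every trajectory from $q$. The other $k-1$ agents thus never leave the hyperplane.
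\end{proof}

So the number $k-1$ in Theorem~\ref{thm:all} is optimal for one agent, and for $k=2,3$ it is optimal for any placement of the links. It also follows that exceptional gains do occur in Theorem~\ref{thm:one} when $k\ge3$.

Next we show that convergence in Theorem~\ref{thm:all} cannot be replaced by arrival in finite time, even if a whole clique is controlled. The example also shows that exceptional gains occur when $k=2$.

\begin{proposition}
There is a planar, infinitesimally rigid, exponentially stable formation that is not finite-time controllable near $O_q$, although $C$ consists of all links of a full-rank clique.
\end{proposition}

\begin{proof}
Take $a_1=(-2,0)$, $a_2=(2,0)$, $a_3=(0,2)$ and $a_4=a_5=(0,-1)$. The clique is $\{1,2,3\}$, and each of the agents $4$ and $5$ is joined to $1$ and $2$. Let $f_{ij}(x)=x^2-\overline d_{ij}^{\,2}$, except that
\[
f_{15}(x)=f_{25}(x)=(x^2-5)+(x^2-5)^2 .
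\]
Consider an $\epsilon$-trajectory from $q$, with $\epsilon$ small. By~\eqref{eq:ball}, $s$ and $\Xi$ are $O(\epsilon)$. Put $w=(w_1,w_2)=s_5-s_4$, and $\phi_l=\|x_l-x_5\|^2-5$ for $l=1,2$. Subtracting slot $4$ from slot $5$ in~\eqref{eq:split} gives
\[
\dot w=-\big(\operatorname{diag}(16,4)+O(\epsilon)\big)w+\phi_1^2\big((-2,1)+O(\epsilon)\big)+\phi_2^2\big((2,1)+O(\epsilon)\big).
\]
Hence $\psi=3w_2-|w_1|$ satisfies, almost everywhere,
\[
\dot\psi\ge-4\psi+12|w_1|-O(\epsilon)\big(|\psi|+|w_1|\big)+\tfrac12(\phi_1^2+\phi_2^2)\ge-5|\psi|+\tfrac12(\phi_1^2+\phi_2^2).
\]
Since $\psi(0)=0$, we get $\psi\ge0$, and then
\[
\psi(T)\ge\tfrac12\int_0^Te^{-5(T-t)}(\phi_1^2+\phi_2^2)\,dt .
\]
If $p(T)\in O_q$, then $w(T)=0$, so $\phi_1=\phi_2=0$ on $[0,T]$. In that case agent $5$ has not moved. No nontrivial translate of $q$ is therefore reached in finite time.
\end{proof}

\section{Conclusion}
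We have studied how many interactions must be controlled in order to move a rigid formation. For every infinitesimally rigid shape and almost all gains the answer is one, and this input controls both pose and shape in finite time. For arbitrary exponentially stabilizing laws, a single agent needs $k-1$ links in the worst case.

Two questions remain open, both for $k\ge4$. We do not know whether Theorem~\ref{thm:one} holds when the controlling agent sits at the centroid. Also, when the links may belong to different agents, we have only shown that their worst-case number lies between $\lceil k/2\rceil$ and $k-1$. Finally, our inputs are open-loop, and oscillations of amplitude $\delta$ act over times of order $\delta^{-2}$. We have not addressed the design of fast or feedback versions.

\begin{thebibliography}{99}
\bibitem{bjks} B.~Bonnard, V.~Jurdjevic, I.~Kupka, and G.~Sallet, ``Transitivity of families of invariant vector fields on the semidirect products of Lie groups,'' \emph{Trans. Amer. Math. Soc.}, vol.~271, pp.~525--535, 1982.
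\bibitem{cbb} X.~Chen, M.-A.~Belabbas, and T.~Ba\c sar, ``Controlling and stabilizing a rigid formation using a few agents,'' \emph{SIAM J. Control Optim.}, vol.~57, pp.~104--128, 2019; arXiv:1704.06356.
\bibitem{choo} T.~Choopojcharoen, E.~Selim, R.~Anjum, and B.~Fidan, ``Distributed geometric optimization and control of rigid differential-drive formations from relative-position measurements,'' arXiv:2611.07163, 2026.
\bibitem{corfmat} J.-P.~Corfmat and A.~S.~Morse, ``Structurally controllable and structurally canonical systems,'' \emph{IEEE Trans. Automat. Control}, vol.~21, 1976.
\bibitem{marina} H.~Garcia de Marina, B.~Jayawardhana, and M.~Cao, ``Distributed rotational and translational maneuvering of rigid formations and their applications,'' \emph{IEEE Trans. Robotics}, vol.~32, 2016; arXiv:1604.07849.
\bibitem{hidden} S.~Goldgraber Casspi and D.~Zelazo, ``The geometry of hidden modes in distance-based formation control,'' arXiv:2511.13187, 2025.
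\bibitem{jacobson} N.~Jacobson, \emph{Lie Algebras}. Interscience, 1962.
\bibitem{krener} A.~J.~Krener, ``A generalization of Chow's theorem and the bang-bang theorem to nonlinear control problems,'' \emph{SIAM J. Control}, vol.~12, 1974.
\bibitem{krick} L.~Krick, M.~E.~Broucke, and B.~A.~Francis, ``Stabilisation of infinitesimally rigid formations of multi-robot networks,'' \emph{Int. J. Control}, vol.~82, 2009.
\bibitem{leonard} N.~E.~Leonard and P.~S.~Krishnaprasad, ``Motion control of drift-free, left-invariant systems on Lie groups,'' \emph{IEEE Trans. Automat. Control}, vol.~40, 1995.
\bibitem{montino} A.~Montino and A.~DeSimone, ``Three-sphere low-Reynolds-number swimmer with a passive elastic arm,'' \emph{Eur. Phys. J. E}, vol.~38, 2015.
\bibitem{mou} S.~Mou, M.-A.~Belabbas, A.~S.~Morse, Z.~Sun, and B.~D.~O.~Anderson, ``Undirected rigid formations are problematic,'' \emph{IEEE Trans. Automat. Control}, vol.~61, 2016; arXiv:1503.00812.
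\bibitem{oh} K.-K.~Oh, M.-C.~Park, and H.-S.~Ahn, ``A survey of multi-agent formation control,'' \emph{Automatica}, vol.~53, 2015.
\bibitem{rahmani} A.~Rahmani, M.~Ji, M.~Mesbahi, and M.~Egerstedt, ``Controllability of multi-agent systems from a graph-theoretic perspective,'' \emph{SIAM J. Control Optim.}, vol.~48, 2009.
\bibitem{sun} Z.~Sun, M.-C.~Park, B.~D.~O.~Anderson, and H.-S.~Ahn, ``Distributed stabilization control of rigid formations with prescribed orientation,'' \emph{Automatica}, vol.~78, 2017; arXiv:1606.03199.
\bibitem{sussmann} H.~J.~Sussmann, ``Some properties of vector field systems that are not altered by small perturbations,'' \emph{J. Differential Equations}, vol.~20, 1976.
\end{thebibliography}

\section*{Appendix}

\subsection*{A\quad Proof of Proposition~\ref{pro:average}}
We may take $\alpha_0=I$. We use the following fact. Let $\beta'=\beta Y_\delta(\tau)$, with $\beta(0)=I$, on a bounded interval. If the $Y_\delta$ are uniformly bounded and $\int_0^\tau(Y_\delta-X)\to0$ uniformly, then $\beta(\tau)\to\exp(\tau X)$ uniformly. Indeed, $\beta$ and $\beta'$ are uniformly bounded, so integration by parts gives $\beta(\tau)=I+\int_0^\tau\beta X+o(1)$, and Gronwall's inequality applies.

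If $X=\sum c_e\xi_e$, then $\Xi=\delta X+O(\delta^2)$ by Lemma~\ref{lem:expand} and~\eqref{eq:ball}. The fact applies to $\alpha$ in the time $\tau=\delta t$.

Now let $X=\eta_e(\omega)$, and put $B=(\nu_e-HA)/\omega$. Then $HB=\omega A$, so
\[
s^*(t)=A\cos\omega t+B\sin\omega t\quad\text{solves}\quad\dot s^*=-Hs^*+\nu_e\cos\omega t .
\]
By Lemma~\ref{lem:expand} and~\eqref{eq:ball}, $s/\delta$ solves the same equation up to an error that is $o(1)$ uniformly in $t$. Since $H$ is positive definite on $N$, there is a $\gamma'>0$ such that
\[
s(t)/\delta=s^*(t)+O(e^{-\gamma't})+o(1).
\]
Put $Z(t)=\exp(\delta\omega^{-1}\sin(\omega t)\,\xi_e)=I+O(\delta)$ and $\beta=\alpha Z^{-1}$. Then
\[
\beta^{-1}\dot\beta=Z(\Xi-u_e\xi_e)Z^{-1}=\delta^2\Big(Q(s^*(t),\cos\omega t)+O(e^{-\gamma't})+o(1)\Big),
\]
where only the input $u_e$ is displayed in $Q$. In the time $\tau=\delta^2t$, the fact above shows that $\beta$, and hence $\alpha$, tends to $\exp(\tau\overline Q)$. Here $\overline Q$ is the mean of the periodic function $Q(s^*(t),\cos\omega t)$.

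It remains to show that $\overline Q=\eta_e(\omega)$. By~\eqref{eq:Q},
\[
2\ip\zeta{\overline Q}_q=\ip{\zeta\cdot q}{g_e(A)-\Omega_eA}+\ip{MA}{HA}+\ip{MB}{HB}.
\]
The last term equals
\[
\ip{M(b_e-\xi_e\cdot q-HA)}{A}=\ip{MA}{HA-b_e}-\ip{M(\xi_e\cdot q)}A .
\]
Since $A\in N$, we also have
\[
-\ip{\zeta\cdot q}{\Omega_eA}-\ip{M(\xi_e\cdot q)}A=\ip{[\xi_e,\zeta]\cdot q}{A}=0 .
\]
The remaining terms form the right side of~\eqref{eq:eta}. \qed

\subsection*{B\quad Proof of Proposition~\ref{pro:semigroup}}
Let $\Sigma$ be the set of all $\overline\alpha$ that have the stated representation. It is open and closed under multiplication.

It is nonempty by Krener's argument~\cite{krener}. Among all product maps $\Pi$ and all positive $\tau$, choose a pair for which the differential has the largest rank. The rank is constant near $\tau$, so a small neighborhood of $\tau$ is mapped onto a submanifold. Every left-invariant field $X\in\X$ is tangent to this submanifold, since otherwise appending $\exp(tX)$ with small $t>0$ would raise the rank. All brackets are then tangent too, so the rank is $\dim\SE(k)$.

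An open subsemigroup of a connected group that contains the identity is the whole group. Let $\Sigma'$ be the image of $\Sigma$ in $\SO(k)$, and let $\theta\in\Sigma'$. By compactness, some power $\theta^l$ with $l\ge2$ is so close to $I$ that $\theta^{1-l}\in\Sigma'$. Then $I=\theta^{1-l}\theta^{l-1}\in\Sigma'$, and so $\Sigma'=\SO(k)$.

Consequently $\Sigma$ contains the translations by all vectors in some open ball, say with center $z$ and radius $\varrho$. For each integer $l\ge1$, it then contains the translations in the ball with center $lz$ and radius $l\varrho$. As $k\ge2$, there is a rotation $\theta$ with $\theta z=-z$. Choose $\alpha,\alpha'\in\Sigma$ with images $\theta$ and $\theta^{-1}$. Then
\[
\alpha\,(I,lz)\,\alpha'=(I,z_0-lz)\in\Sigma,
\]
with $z_0$ independent of $l$. If $l\varrho>\|z_0\|$, the inverse of this translation is also in $\Sigma$. Hence $\Sigma$ contains the identity, and $\Sigma=\SE(k)$. \qed

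\subsection*{C\quad Proof of Proposition~\ref{pro:star}}
We may assume that $\|x\|=1$. Let $\mathfrak m$ be the Lie algebra generated by the $\Theta(x,z)$. The matrices $z\wedge x$, $z\in\R^k$, generate $\so(k)$, so it suffices to show that they lie in $\mathfrak m$. We use the identities
\[
\I(z\wedge w)=Sz\wedge w+z\wedge Sw,\qquad [J,z\wedge w]=Jz\wedge w+z\wedge Jw\quad(J\in\so(k)).
\]
Write $Sx=cx+c'y$, where $y$ is a unit vector orthogonal to $x$ and $c>0$. If $c'=0$, then $z\wedge x=\Theta(x,(S+cI)z)$ for all $z$, and we are done.

Suppose that $c'\ne0$. Since $\I(Sx\wedge x)=S^2x\wedge x$, the matrix $J=y\wedge x$ lies in $\mathfrak m$. Define $L:x^\perp\to x^\perp$ by $Lz=\Theta(x,z)x$. The formula
\[
\ip{z'}{Lz}=\tfrac12\tr\big((z'\wedge x)^\top\I^{-1}(z\wedge x)\big)
\]
shows that $L$ is symmetric and positive definite. For $w\in W:=\{x,y\}^\perp$, put $\Omega_w=\Theta(x,L^{-1}w)\in\mathfrak m$, so that $\Omega_wx=w$. Applying both sides of $\Omega_wS+S\Omega_w=L^{-1}w\wedge x$ to $x$ gives
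\[
c'\,\Omega_wy=(L^{-1}-cI-S)w .
\]
By skew-symmetry, $\Omega_wy$ is orthogonal to $x$ and $y$. Thus $w\mapsto\Omega_wy$ is a symmetric operator on $W$.

Let $w$ be an eigenvector of this operator, with eigenvalue $t$. The matrix $\Omega_w-w\wedge(x+ty)$ annihilates $x$ and $y$, so it commutes with $J$. Hence $\mathfrak m$ contains
\[
[J,\Omega_w]=w\wedge(y-tx)\qquad\text{and}\qquad[J,[J,\Omega_w]]=-w\wedge(x+ty),
\]
and therefore $w\wedge x$. The eigenvectors span $W$, and $y\wedge x\in\mathfrak m$. So $z\wedge x\in\mathfrak m$ for every $z$. \qed

\subsection*{D\quad Proof of Proposition~\ref{pro:cyclic}}
We first show that $E$ has no partition into nonempty sets $E_0$ and $E_1$ such that $r_\mu\perp r_{\mu'}$ for all $\mu\in E_0$ and $\mu'\in E_1$. Suppose that it has one. At each agent $l$, the directions of the edges in $E_0$ are then orthogonal to those of the edges in $E_1$. Let $\pi_l$ be the orthogonal projection of $\R^k$ onto the span of the latter directions. If $y\in T_qO_q$, then $(\pi_1y_1,\dots,\pi_ny_n)$ is orthogonal to every $r_\mu$, so it also lies in $T_qO_q$.

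Apply this to the translation by $m$. We obtain $\pi_lm=M_ma_l+v_m$ for all $l$, where $(M_m,v_m)\in\se(k)$ is linear in $m$. The trilinear form $\ip{M_mx}{m'}$ is skew in $(x,m')$. It is symmetric in $(m,m')$, because this is so for $x=a_l-a_{l'}$, and these vectors span $\R^k$. A trilinear form with both properties is zero. Hence all the $\pi_l$ equal one projection $\pi$.

Apply the same observation to rotations. It shows that $\pi M$ is skew-symmetric for every $M\in\so(k)$. As $E_0$ and $E_1$ are nonempty, there are nonzero $z$ and $w$ with $\pi z=z$ and $\pi w=0$. But $\pi(z\wedge w)=zw^\top$ is not skew-symmetric. So no such partition exists.

Now suppose that the determinant of $\nu_e,R(\kappa)\nu_e,\dots,R(\kappa)^{\dim N-1}\nu_e$, a polynomial in $\kappa$, vanishes identically. By Lemma~\ref{lem:basic}, there is an open ball of positive gains on which $R(\kappa)|_N$ has simple eigenvalues. On a small such ball, the eigenvalues and unit eigenvectors are analytic in $\kappa$. For each $\kappa$, one of the eigenvectors is orthogonal to $\nu_e$. By analyticity, a single branch $y(\kappa)$, with eigenvalue $\lambda(\kappa)>0$, is orthogonal to $\nu_e$ on the whole ball.

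Let $Y$ be the span of all the $y(\kappa)$. Let $E_1$ be the set of edges for which $\ip{r_\mu}{y(\kappa)}$ is not identically zero, and let $N_1=\Sp\{r_\mu\mid\mu\in E_1\}$. The equation
\[
\lambda y=\sum_\mu\kappa_\mu\ip{r_\mu}y\,r_\mu
\]
shows that $E_1\ne\varnothing$ and $Y\subset N_1$. Choose a point of the ball at which $\ip{r_\mu}y\ne0$ for all $\mu\in E_1$. Differentiating there with respect to $\kappa_\mu$ gives
\[
\ip{r_\mu}y\,r_\mu=(\partial_\mu\lambda)\,y-(R(\kappa)-\lambda I)\,\partial_\mu y .
\]
Since $\partial_\mu y\in Y$, it follows that $N_1\subset\R y+(R(\kappa)-\lambda I)Y$. The latter space has dimension at most $\dim Y$, because $R(\kappa)-\lambda I$ annihilates $y\in Y$. Hence $Y=N_1$.

Every $r_\mu$ with $\mu\notin E_1$ is orthogonal to $Y=N_1$. By the first part of the proof, $E_1=E$. Thus $Y=N$, and $\nu_e=0$. This is impossible, since the edge $\mu$ underlying $e$ satisfies $\ip{r_\mu}{\nu_e}=\ip{r_\mu}{b_e}=-\|d_e\|^2\ne0$. \qed

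\end{document}
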